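# A short proof of Katzourakis's optimality conditions for an $L^\infty$ problem with PDE and unilateral constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzourakis studied an $L^\infty$ boundary-fitting problem for a coupled elliptic system arising in fluorescent optical tomography. He proved existence of minimisers, their approximation by $L^p$ minimisers, and variational inequalities for finite $p$ and for $p=\infty$. We give a short proof of all these results. The problem reduces to a convex problem in one unknown, and its multipliers solve two linear equations. One multiplier is the image of a bounded measure under a compact operator independent of $p$, which makes the limit $p\to\infty$ elementary. No Lagrange multiplier theorem and no BV compactness are needed, and the conclusions are stronger.

## 1. Introduction

### Previous work

The results in question are Theorems 1–3 of Katzourakis [K1], culminating in the $L^\infty$ optimality system of Theorem 3. Our numbering and comments refer to the arXiv version. The proof in [K1], which is the only one I know, has four stages.

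1. It derives well-posedness of the system from the known scalar $W^{1,p}$ theory of the Robin problem.
2. It applies the direct method to triples consisting of two states and a control.
3. It shows that the quadratic constraint map is a $C^1$ submersion and invokes the generalised Kuhn–Tucker theorem.
4. It normalises the multipliers and extracts a BV limit. It then passes to the limit in a triple product by repeated use of Vitali's theorem, with a choice of exponents that requires an extra integrability assumption, $m>n$.

The companion paper [K2] also uses Kuhn–Tucker theory. Other elliptic control problems with supremum-norm costs are treated by Grund and Rösch [GR], Prüfert and Schiela [PS], and Clason, Ito and Kunisch [CIK]. The recent preprint [K3] obtains first-order conditions for supremal functionals without $L^p$ approximation. The theorem considered here also asserts convergence of the $L^p$ multipliers.

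### What is new

We replace stage 3 by differentiation along a segment, and stage 4 by the compactness of $W^{1,q}\subset C(\overline\Omega)$ for $q>n$. Stages 1 and 2 also become shorter. The proof gives the following additional conclusions.

- The multipliers converge along a subsequence without normalisation. In particular, the constant $C_\infty$ of [K1] is finite.
- The multiplier $\psi_p$ converges strongly in $W^{1,t}$ for every $1\le t<n/(n-1)$, rather than only weakly* in BV.
- In the regularised problem, the limit measure $\mu_\infty$ has an explicit density.
- The assumptions $m>n$ and $p>2n/(n-2)$ are unnecessary.

The tools are classical. Eliminating the state and introducing an adjoint state is the standard method of optimal control [L, T]. Solving equations with measure data by duality goes back to Stampacchia [S]; see Casas [C] for its use in control. Deducing Robin estimates from Neumann estimates is also standard; see [ACGG]. The contribution is to show that these tools yield the whole theorem directly.

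We use no result proved in [K1]. Beyond textbook functional analysis and Sobolev space theory, the only input is solvability of the scalar Neumann problem, stated in Section 3. It replaces the scalar Robin estimate that [K1] takes from the literature.

## 2. The theorem

### The problem

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be bounded and open with $C^1$ boundary. Fix $N\in\mathbb N$ and $m\in[n,\infty)$, and put $r=m/2$. For $1<q<\infty$, write
$$q'=q/(q-1),\qquad V_q=W^{1,q}(\Omega;\mathbb R^{2\times N}).$$
A colon denotes the Euclidean inner product of matrices, and a subscript $i$ denotes the $i$th column. Integrals are taken with respect to Lebesgue or surface measure unless another measure is shown.

The data are as follows.

- $A,B$ are bounded $n\times n$ matrix fields in $\mathrm{VMO}(\mathbb R^n)$, and $K,L,Q\in L^\infty(\Omega;\mathbb R^{2\times2})$. The quadratic forms of $A,B,K,L$ are bounded below by $a_0|\cdot|^2$, where $a_0>0$.
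- $S\in L^{nm/(2n+m)}(\Omega)$, $s\in L^r(\partial\Omega)$ and $\tilde v\in L^\infty(\partial\Omega)$ take values in $\mathbb R^{2\times N}$, and $\gamma>0$ is a constant.
- $\Gamma_1,\dots,\Gamma_N\subset\partial\Omega$ are Borel sets of positive surface measure.
- Either $0<\alpha<\infty$ and $M=\infty$, or $\alpha=0$ and $0\le M<\infty$.

Define
$$a(y,z)=\int_\Omega\Big(\sum_{j,k}A_{jk}\,\partial_jy:\partial_kz+Ky:z\Big)+\gamma\int_{\partial\Omega}y:z,$$
and define $b$ in the same way using $B,L$. The coupled Robin system of [K1], in weak form, is
$$a(u,z)=\int_\Omega S:z+\int_{\partial\Omega}s:z,\qquad b(v,z)=\int_\Omega\xi\,Qu:z \tag{1}$$
for all $z\in C^1(\overline\Omega;\mathbb R^{2\times N})$. For $n<p<\infty$, let
$$U_p=\{\xi\in L^p(\Omega):0\le\xi\le M\},\qquad 
\mathfrak X^p=\{(u,v,\xi)\in V_r\times V_p\times U_p:\ (1)\text{ holds}\}.$$
Let $U_\infty$ and $\mathfrak X^\infty$ be the intersections of these sets over all such $p$.

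On $X=\Omega$ or $X=\Gamma_i$, let $\sigma_X$ be Lebesgue or surface measure normalised to mass one, and let $\|\cdot\|_q$ be the norm of $L^q(\sigma_X)$. For a scalar or vector function $f$ on $X$, put
$$|f|_{(p)}=\sqrt{|f|^2+p^{-2}},\qquad [f]_p=\big\||f|_{(p)}\big\|_p,\qquad [f]_\infty=\|f\|_\infty .$$
The cost is
$$I_p(u,v,\xi)=\sum_{i=1}^N[v_i-\tilde v_i]_p+\alpha[\xi]_p\qquad(n<p\le\infty),$$
where $v_i-\tilde v_i$ is always regarded as a function on $\Gamma_i$.

For finite $p$, define the measure
$$R_p(f)=[f]_p^{1-p}\,|f|_{(p)}^{p-2}f\;\sigma_X .$$
Given a minimiser $(u,v_p,\xi_p)$, let $\mu_p=R_p(\xi_p)$, and let $\nu_p$ be the matrix-valued measure on $\partial\Omega$ with columns $R_p(v_{pi}-\tilde v_i)$.

In the single case $m=n=3$, we assume that the first equation of (1) has a solution in $V_r$. Otherwise the admissible class is empty, which can happen (Section 4). This case does not arise in Theorem 3 of [K1].

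### Statement

**Theorem.**

**(A) Minimisers.** For every $n<p\le\infty$, the functional $I_p$ has a minimiser $(u,v_p,\xi_p)$ in $\mathfrak X^p$, and $u$ is independent of $p$. Every sequence of minimisers with finite $p\to\infty$ has a subsequence along which, for all $1<q<\infty$,
$$\xi_p\rightharpoonup\xi_\infty\ \text{in }L^q,\qquad v_p\rightharpoonup v_\infty\ \text{in }V_q,\qquad v_p\to v_\infty\ \text{in }C(\overline\Omega).$$
The limit $(u,v_\infty,\xi_\infty)$ minimises $I_\infty$ in $\mathfrak X^\infty$, and $I_p(u,v_p,\xi_p)\to I_\infty(u,v_\infty,\xi_\infty)$.

**(B) Conditions for finite $p$.** For every minimiser with $n<p<\infty$, there is a unique pair $(\phi_p,\psi_p)\in V_{r'}\times V_{p'}$ such that
$$b(w,\psi_p)=\int_{\partial\Omega}w:d\nu_p,\qquad a(z,\phi_p)=\int_\Omega\xi_p\,Qz:\psi_p, \tag{2}$$
$$\alpha\int_\Omega(\eta-\xi_p)\,d\mu_p+\int_\Omega(\eta-\xi_p)\,Qu:\psi_p\ge0 \tag{3}$$
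for all $(z,w,\eta)\in V_r\times V_p\times U_p$.

**(C) Conditions for $p=\infty$.** Along the subsequence in (A), set
$$C_p=\|\phi_p\|_{V_{r'}}+\|\psi_p\|_{W^{1,1}},\qquad C_\infty=\limsup C_p .$$
Then $C_\infty<\infty$. Along a further subsequence, $C_p\to C_\infty$ and
$$\mu_p\overset{*}{\rightharpoonup}\mu_\infty\ge0\ \text{in }\mathcal M(\Omega),\qquad \nu_p\overset{*}{\rightharpoonup}\nu_\infty\ \text{in }\mathcal M(\partial\Omega;\mathbb R^{2\times N}),$$
$$\phi_p\rightharpoonup\phi\ \text{in }V_{r'},\qquad \psi_p\to\psi\ \text{in }V_{q'}\ \text{ for all }n<q<\infty.$$
For all $z\in V_r$, all $w\in V_q$ with $q>n$, and all bounded $\eta\in U_\infty$,
$$b(w,\psi)=\int_{\partial\Omega}w:d\nu_\infty,\qquad a(z,\phi)=\int_\Omega\xi_\infty\,Qz:\psi, \tag{4}$$
$$\alpha\int_\Omega\eta\,d\mu_\infty+\int_\Omega(\eta-\xi_\infty)\,Qu:\psi\ge\alpha\|\xi_\infty\|_\infty . \tag{5}$$
If $\alpha>0$, then $\alpha\mu_\infty=(Qu:\psi)^-\,dx$, where $t^-=\max(-t,0)$. Finally:

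**(I)** If $C_\infty=0$, then $\nu_\infty=0$. If also $\alpha>0$, then $\xi_\infty=0$.

**(II)** If $C_\infty>0$, then $\psi\ne0$, and $C_p^{-1}(\phi_p,\psi_p)$ converges weakly* in $V_{r'}\times\mathrm{BV}$ to $(\phi_\infty,\psi_\infty)=C_\infty^{-1}(\phi,\psi)$. This pair satisfies (4) and (5) with $\nu_\infty$ and $\alpha$ replaced by $\nu_\infty/C_\infty$ and $\alpha/C_\infty$.

Parts (A), (B) and (C) give Theorems 1, 2 and 3 of [K1], respectively.

## 3. Proof

We use the following special case of Dong and Kim [DK, Theorem 2.4].

> **Scalar Neumann problem.** Let $\Omega$ be bounded and $C^1$, let $A$ be bounded, uniformly elliptic and VMO, and let $1<q<\infty$. There is $\lambda>0$ such that, for all $f\in L^q(\Omega)$ and $F\in L^q(\Omega;\mathbb R^n)$, exactly one $y\in W^{1,q}(\Omega)$ satisfies
> $$\int_\Omega (A\nabla y\cdot\nabla\zeta+\lambda y\zeta)=\int_\Omega (f\zeta+F\cdot\nabla\zeta)\qquad\text{for all }\zeta\in W^{1,q'}(\Omega).$$

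Every bounded functional on $W^{1,q'}$ has the form of the right side. Thus the left side defines an isomorphism $W^{1,q}\to(W^{1,q'})^*$.

### Step 1. The linear equations

**Lemma 1.** *For $1<q<\infty$, the maps $y\mapsto a(y,\cdot)$ and $y\mapsto a(\cdot,y)$ are isomorphisms $V_q\to V_{q'}^*$. The same holds for $b$.*

*Proof.* First let $q\ge2$. The map $y\mapsto a(y,\cdot)$ differs from a Neumann isomorphism, applied to each entry of $y$, by the operator associated with
$$\int_\Omega(Ky-\lambda y):z+\gamma\int_{\partial\Omega}y:z.$$
This operator is compact, because the embedding $V_q\to L^q(\Omega)$ and the trace $V_q\to L^q(\partial\Omega)$ are compact. The map $y\mapsto a(y,\cdot)$ is injective, because $V_q\subset V_{q'}$ and $a(y,y)\ge a_0\int_\Omega|y|^2$. By the Fredholm alternative it is an isomorphism.

Transposing $A$ and $K$ gives the claim for $y\mapsto a(\cdot,y)$. For $q<2$, the two maps are the adjoints of the two maps with exponent $q'$. The proof for $b$ is identical. $\square$

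**The first state is fixed.** The reciprocal of the integrability exponent of $S$ is $1/r+1/n$, which is less than $1$ unless $m=n=3$. Outside that case, the Sobolev and trace inequalities show that the right side of the first equation in (1) belongs to $V_{r'}^*$. Lemma 1 then gives a solution $u\in V_r$. When $m=n=3$, existence was assumed. In every case $u$ is unique, by Lemma 1 and density of the test functions. It depends on neither $\xi$ nor $p$.

**A product estimate.** Let $n<q<\infty$. Since $r\ge n/2$, we have $V_r\subset L^n$. Also $V_{q'}\subset L^t$ with $1/t=1/q'-1/n$. Hölder's inequality therefore gives
$$\|Qz:y\|_{q'}\le c_q\|z\|_{V_r}\|y\|_{V_{q'}} . \tag{6}$$

**Two solution operators.** For $\xi\in L^q(\Omega)$ and $\nu\in\mathcal M(\partial\Omega;\mathbb R^{2\times N})$, define $T\xi\in V_q$ and $G\nu\in V_{q'}$ by
$$b(T\xi,y)=\int_\Omega\xi\,Qu:y\quad(y\in V_{q'}),\qquad 
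b(w,G\nu)=\int_{\partial\Omega}w:d\nu\quad(w\in V_q).$$
By Lemma 1, (6) and the embedding $V_q\subset C(\overline\Omega)$, both $T$ and $G$ are well-defined bounded linear operators. By uniqueness, their definitions for different $q>n$ agree. Evaluating $b(T\xi,G\nu)$ in two ways gives
$$\int_{\partial\Omega}T\xi:d\nu=\int_\Omega\xi\,Qu:G\nu . \tag{7}$$

**Lemma 2.** *If $\nu_j\overset{*}{\rightharpoonup}\nu$, then $G\nu_j\to G\nu$ strongly in $V_{q'}$ for all $n<q<\infty$.*

*Proof.* The sequence $\nu_j$ is bounded, so as a sequence of functionals it converges uniformly on compact subsets of $C(\partial\Omega)$. The traces of the unit ball of $V_q$ form a precompact subset of $C(\partial\Omega)$. Hence $\nu_j\to\nu$ in the norm of $V_q^*$. Apply Lemma 1. $\square$

We have shown that $\mathfrak X^p=\{(u,T\xi,\xi):\xi\in U_p\}$ for $n<p\le\infty$. The problem is therefore to minimise
$$J_p(\xi)=\sum_i[(T\xi)_i-\tilde v_i]_p+\alpha[\xi]_p\qquad\text{over }\xi\in U_p .$$

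### Step 2. The regularised norm

For finite $p$, the quantity $[f]_p$ is the $L^p(\sigma_X)$ norm of the vector $(f,1/p)$. It is therefore convex and continuous on $L^p$, and
$$\|f\|_q\le[f]_p\le\|f\|_\infty+1/p\qquad(1\le q\le p). \tag{8}$$
For $f,h\in L^p$, differentiation under the integral gives
$$\frac{d}{dt}\Big|_{t=0}[f+th]_p=\int_X h\cdot dR_p(f). \tag{9}$$
Moreover,
$$|R_p(f)|(X)\le1,\qquad \int_Xf\cdot dR_p(f)\ge[f]_p-1/p . \tag{10}$$
The first bound follows from $\int|f|_{(p)}^{p-1}d\sigma_X\le[f]_p^{p-1}$. The second is the tangent inequality for the convex function $[\cdot]_p$ at $f$, evaluated at $0$, since $[0]_p=1/p$.

### Step 3. Proof of (A)

For finite $p$, the functional $J_p$ is convex and continuous on $L^p$, and $U_p$ is nonempty, closed and convex. Either $U_p$ is bounded or $J_p(\xi)\ge\alpha\|\xi\|_p$ with $\alpha>0$. By reflexivity, a minimiser $\xi_p$ exists.

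For $n<q<\infty$, put
$$E_q(\xi)=\sum_i\|(T\xi)_i-\tilde v_i\|_q+\alpha\|\xi\|_q .$$
For $p\ge q$ and $\eta\in U_\infty$, minimality and (8) give
$$E_q(\xi_p)\le J_p(\xi_p)\le J_p(\eta)\le J_\infty(\eta)+(N+\alpha)/p .$$
Take $\eta=0$ if $\alpha>0$, and use $0\le\xi_p\le M$ if $\alpha=0$. In both cases $(\xi_p)_{p\ge q}$ is bounded in $L^q$.

A diagonal subsequence thus converges weakly in every $L^q$ to some $\xi_\infty$. Each $U_q$ is weakly closed, so $\xi_\infty\in U_\infty$. Consequently $v_p=T\xi_p$ converges to $v_\infty=T\xi_\infty$ weakly in every $V_q$, and uniformly by compact embedding.

Since $E_q$ is convex and continuous, it is weakly lower semicontinuous. Hence
$$E_q(\xi_\infty)\le\liminf J_p(\xi_p)\le\limsup J_p(\xi_p)\le J_\infty(\eta)\qquad(\eta\in U_\infty).$$
As $q\to\infty$, the left side tends to $J_\infty(\xi_\infty)$. So $\xi_\infty$ minimises $J_\infty$. Taking $\eta=\xi_\infty$ gives convergence of the minimum values. $\square$

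### Step 4. Proof of (B)

The first equation in (2) says that $\psi_p=G\nu_p$. By (6) with $q=p$ and Lemma 1, the second then has a unique solution $\phi_p\in V_{r'}$.

For $\eta\in U_p$, the segment from $\xi_p$ to $\eta$ lies in $U_p$. By minimality and (9),
$$0\le\frac d{dt}\Big|_{t=0^+}J_p\big(\xi_p+t(\eta-\xi_p)\big)
=\int_{\partial\Omega}T(\eta-\xi_p):d\nu_p+\alpha\int_\Omega(\eta-\xi_p)\,d\mu_p .$$
By (7), this is (3). $\square$

We record one consequence. Put $g_p=Qu:\psi_p$ and identify $\mu_p$ with its Lebesgue density. Then
$$\alpha\mu_p=g_p^-\qquad\text{if }\alpha>0. \tag{11}$$
Indeed, in this case $M=\infty$. Testing (3) with $\eta=\xi_p+\mathbf 1_E$, for arbitrary measurable $E\subset\Omega$, gives $\alpha\mu_p+g_p\ge0$ a.e. Testing with $\eta=0$ then gives $\xi_p(\alpha\mu_p+g_p)=0$ a.e. Where $\xi_p>0$, we obtain $-g_p=\alpha\mu_p>0$. Where $\xi_p=0$, we have $\mu_p=0$ and hence $g_p\ge0$. This proves (11).

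### Step 5. Proof of (C)

By (10), the measures $\mu_p\ge0$ and $\nu_p$ have total variation at most $1$ and $N$, respectively. Pass to a subsequence along which $C_p\to C_\infty\in[0,\infty]$ and both sequences of measures converge weakly*.

**The multipliers.** Fix $n<q<\infty$. By Lemma 2,
$$\psi_p=G\nu_p\longrightarrow\psi:=G\nu_\infty\quad\text{in }V_{q'} .$$
The first equation in (4) holds by the definition of $G$. Define $\phi\in V_{r'}$ by the second, using (6) and Lemma 1.

For each $z\in V_r$, estimate (6) gives $Qz:\psi_p\to Qz:\psi$ strongly in $L^{q'}$. Since $\xi_p\rightharpoonup\xi_\infty$ in $L^q$,
$$a(z,\phi_p)=\int_\Omega\xi_p\,Qz:\psi_p\longrightarrow\int_\Omega\xi_\infty\,Qz:\psi=a(z,\phi).$$
By Lemma 1, every element of $V_{r'}^*$ has the form $a(z,\cdot)$. Thus $\phi_p\rightharpoonup\phi$ in $V_{r'}$. Both sequences of multipliers are therefore bounded, and $C_\infty<\infty$.

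**The inequality.** Taking $z=u$ above shows that $g_p\to g:=Qu:\psi$ in $L^{q'}$. If $\alpha>0$, then (11) gives $\alpha\mu_p\to g^-$ in $L^{q'}$. Hence $\alpha\mu_\infty=g^-\,dx$; in particular, no mass escapes to $\partial\Omega$.

For bounded $\eta\in U_\infty$ and $p\ge q$, (3), (10) and (8) give
$$\alpha\int_\Omega\eta\,d\mu_p+\int_\Omega(\eta-\xi_p)g_p\ \ge\ \alpha\int_\Omega\xi_p\,d\mu_p\ \ge\ \alpha\big(\|\xi_p\|_q-1/p\big).$$
The left side converges to the left side of (5), whether or not $\alpha=0$. The lower limit of the right side is at least $\alpha\|\xi_\infty\|_q$. Letting $q\to\infty$ proves (5).

**Case (I).** If $C_\infty=0$, then $\psi=0$. By (4), $\nu_\infty$ annihilates all smooth functions, so $\nu_\infty=0$. Taking $\eta=0$ in (5) gives $\alpha\|\xi_\infty\|_\infty\le0$.

**Case (II).** Suppose $C_\infty>0$. Divide the multipliers by $C_p$, and divide (4) and (5) by $C_\infty$. Strong convergence in $V_{q'}$ implies weak* convergence in BV, so the asserted convergence and relations follow. Finally, (2), (6) and Lemma 1 give
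$$C_p\le c\,(1+\|\xi_p\|_q)\,\|\psi_p\|_{V_{q'}}\qquad(p\ge q),$$
with $c$ independent of $p$. Thus $\psi=0$ would force $C_\infty=0$. $\square$

## 4. Correspondence with the printed statements

Our $Q$ and $\Gamma_i$ are the $\mathrm M$ and $\mathrm B_i$ of [K1]. The matrices $K,L$ there satisfy $Ky\cdot y=k_1|y|^2$ and $Ly\cdot y=l_1|y|^2$ with $k_1,l_1\ge a_0$, so they meet our hypotheses. Positive measure of $\Gamma_i$ and finiteness of $\alpha$ are implicit there, being needed for $I_p$ to be defined and finite.

The test functions in (C) include those of [K1, Theorem 3]. Since $\psi_\infty\in W^{1,1}$, the integral against the measure $D\psi_\infty$ in that theorem is the ordinary gradient term of $b(w,\psi_\infty)$. The term containing $L$ is a volume integral over $\Omega$; its domain is misprinted there as $\partial\Omega$.

Two qualifications of Theorems 1 and 2 of [K1] are unavoidable. Neither affects Theorem 3.

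**For $m=n=3$, the admissible class can be empty.** Here $S$ is only assumed to lie in $L^1$. Suppose that, with $s=0$, every $S\in L^1$ admitted a solution $u\in V_{3/2}$. For each $S$, the numbers $\int_\Omega S:z=a(u,z)$ would then be bounded over all $z\in C_c^\infty(\Omega)$ with $\|z\|_{V_3}\le1$. The uniform boundedness principle would give $\|z\|_\infty\le c\|z\|_{V_3}$, which is false in dimension three. Our theorem covers all data for which the admissible class is nonempty.

**The test function in (3) must satisfy $0\le\eta\le M$.** This restriction appears in the proof in [K1], but is omitted from the statement of its Theorem 2. To see that it is needed, take $N=1$, $\Gamma_1=\partial\Omega$, and all coefficient matrices equal to the identity. For a unit vector $e\in\mathbb R^2$, let $S=e$, $s=\gamma e$ and $\tilde v=-e$. Then $u=e$.

By the weak maximum principle, $v_p$ is a nonnegative function times $e$. So $\nu_p$ is $e$ times a measure with bounded positive density. The maximum principle now gives $\psi_p=he$ with $h\ge0$ and $h\not\equiv0$. Hence $\eta=\xi_p-1$ violates (3).
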